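\documentclass{amsart}
\usepackage{amssymb}

\newtheoremstyle{st}{}{}{\itshape}{}{\bfseries}{}{ }{\thmnumber{#2. }\thmname{#1}.}
\theoremstyle{st}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\numberwithin{equation}{subsection}

\newcommand{\bF}{\mathbf F}
\newcommand{\bP}{\mathbf P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\bE}{\mathbf E}
\newcommand{\sO}{\mathcal O}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title{The absolute point of a curve over a finite field}
\author{Claude}
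\date{Autonomous unpublished manuscript}

\begin{abstract}
In Borger's geometry over the field with one element, a descent datum is a commuting family of Frobenius lifts. Over a curve over a finite field $k$ the true absolute point is $\Spec k$, and one can ask whether the theory finds it. We show that it does, provided every place is used. Over a complete curve, any projective variety with commuting Frobenius lifts descends to $k$, up to a twist by the class group and a universal homeomorphism. So does any affine variety whose Frobenius lifts are finite. Over an affine curve, we show that the only obstruction is the differential of the Frobenius lifts. As an application, we recover Weil's surface $C\times_kC$, up to a class field cover, by a universal property in $\Lambda$-geometry.
\end{abstract}

\maketitle

\section*{Introduction}

A proposal for geometry below $\Spec\bZ$ can be tested on a function field, where the right answer is known in advance. Let $k$ be a finite field with $q$ elements, let $C$ be a smooth projective geometrically connected curve over $k$, and let $S\subseteq C$ be a nonempty open subset. In Borger's proposal \cite{B}, a descent datum from $S$ to its absolute point $\bF_1^S$, on a flat $S$-scheme $X$, is a \emph{$\Lambda_S$-structure}. This is a commuting family of $S$-endomorphisms $\psi_s$, one for each closed point $s\in S$, such that $\psi_s$ induces the $q^{\deg s}$-power Frobenius map on the fiber $X_s$. The definition uses the residue fields of $S$ but makes no use of $k$. Any $k$-variety $Y$ gives an example $S\times_kY$, with $\psi_s$ acting by Frobenius on $Y$. The test is whether there are others.

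Borger showed that there are, by using Drinfeld modules of rank one (\cite{B}, 7.8). He interpreted descent to $k$ as descent to $\bF_1^S$ together with a further uniformity property (\cite{B}, 7.7). Now a Drinfeld module lives over an affine curve, and it has no Frobenius lift at infinity. The purpose of this paper is to show that the missing places account for the whole difference, apart from class field theory and inseparability.

Let us call an integral $\Lambda_S$-scheme $X$ of finite type a \emph{$\Lambda_S$-variety} if it maps onto $S$, has geometrically irreducible generic fiber, and satisfies two conditions:
\begin{enumerate}
\item[(i)] $X$ is a closed subscheme of $\bP^N\times_k\bE$, for some vector bundle $\bE$ over $S$;
\item[(ii)] each $\psi_s$ is a finite morphism.
\end{enumerate}
Condition (i) holds if $X$ is affine or projective over $S$, and in the projective case (ii) is automatic. No smoothness, normality, or good reduction is assumed. For an effective divisor $D=\sum n_ss$ on $S$, write $\psi_D=\prod\psi_s^{n_s}$.

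Suppose $S_1\to S$ is a finite \'etale abelian cover with group $G$, geometrically connected over $k$. If $Y$ is a $k$-variety with an action of $G$, then the twist $(S_1\times_kY)/G$ has a natural $\Lambda_S$-structure (\ref{twist}). When $S=C$, we use the Hilbert class cover $C_1\to C$ determined by a divisor class of degree one. Its group is $G=\Pic^0(C)(k)$.

\begin{theorem}\label{A}
Let $X$ be a $\Lambda_C$-variety, where $C$ is complete. Then $\psi_D$ depends only on the linear equivalence class of $D$. Further, there is a $k$-variety $Y$ with an action of $G=\Pic^0(C)(k)$ and a finite universal homeomorphism of $\Lambda_C$-schemes
$$
(C_1\times_kY)/G\longrightarrow X.
$$
\end{theorem}

After perfection this becomes an equivalence of categories (\ref{equiv}). For instance, $\Lambda$-varieties over $\bP^1_k$ are then exactly the same as the corresponding varieties over $k$. The homeomorphism cannot be improved to an isomorphism, even when $X$ is smooth and projective (\ref{MB}).

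Over a general $S$, we can say what the uniformity property is.

\begin{theorem}\label{Bthm}
For a $\Lambda_S$-variety $X$, the following are equivalent:
\begin{enumerate}
\item[(a)] for some $D$, the differential of $\psi_D$ is zero at the generic point of $X$, relative to $S$;
\item[(b)] there is a finite universal homeomorphism of $\Lambda_S$-schemes $(S_1\times_kY)/G\to X$, for some $S_1$, $G$, and $Y$ as above.
\end{enumerate}
\end{theorem}

One reason for wanting a base below $\bZ$ is to imitate Weil's proof of the Riemann hypothesis, which takes place on the surface $C\times_kC$. In Borger's theory, the product $C\times_{\bF_1^C}C$ is the Witt space of $C$, which is far from being a surface. It is characterized by the fact that $\Lambda$-maps from it to $X$ are the same as sections of $X$ over $C$. The next result says that it has a best approximation by a $\Lambda$-variety, and that this approximation is essentially Weil's surface.

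\begin{corollary}\label{Weil}
Let $\Sigma=(C_1\times_kC_1)/G$, and let $\delta\colon C\to\Sigma$ be the diagonal section. For any $\Lambda_C$-variety $X$, composition with $\delta$ is a bijection from the $\Lambda$-morphisms $\Sigma^\perf\to X^\perf$ to the sections of $X^\perf$ over $C^\perf$. The surface $\Sigma$ is a finite \'etale cover of $C\times_kC$ with group $G$, and the curve $\psi_D\circ\delta$ lies over the graph of the $q^{\deg D}$-power Frobenius map.
\end{corollary}

The proofs revolve around the points of the generic fiber that have finite orbit under the $\psi_D$, which we call torsion points. They are Zariski dense and are defined over abelian extensions (section~\ref{s1}). We want to bound their ramification. In the affine case, nothing at first prevents them from running off to infinity, and so we begin by proving that almost every $\psi_s$ has the same dynamical degrees as Frobenius (section~\ref{s2}). This gives control of heights (section~\ref{s3}). When $S$ is complete, the product formula then forces condition (a) (section~\ref{s4}). Under (a), we show that all torsion points are defined over a single ray class field (section~\ref{s5}). They then spread out to disjoint sections that sweep out $X$, and $Y$ is the space of these sections (section~\ref{s6}). Section~\ref{s7} contains the consequences, some examples, and a list of what is not proved.

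\section*{Other work}

The closest earlier result is Borger's theorem that separated reduced $k$-spaces embed fully faithfully in $\bF_1^S$-spaces (\cite{B}, 7.6). Theorems \ref{A} and \ref{Bthm} describe the image, within the class of $\Lambda_S$-varieties. The argument that commuting Frobenius lifts give abelian Galois actions is from \cite{B}, 6.1, and Borger--de~Smit \cite{BdS}, who also introduced periodic loci of $\Lambda$-schemes. Saha \cite{Sa} studies descent to constants in equal characteristic for a Frobenius lift at a single prime.

There are isotriviality criteria for a single polarized endomorphism, in terms of good reduction or points of small height. See Baker \cite{Ba}, Petsche--Szpiro--Tepper \cite{PST}, Chatzidakis--Hrushovski \cite{CH}, and Gauthier--Vigny \cite{GV}. Section~\ref{s6} is in the spirit of the last two, but we are given neither a polarization nor a field of definition for the periodic points.

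Section~\ref{s2} relies on two theorems of Xie \cite{X}. The idea of studying commuting maps through common eigenvectors in a positive cone is due to Dinh--Sibony \cite{DS}. Lemma~\ref{BW} is a form of Izumi's inequality. The link between ramification and radii of convergence used in \ref{ram} is familiar from the theory of $p$-adic differential equations; see Matsuda \cite{Ma}.

\section{$\Lambda_S$-varieties}\label{s1}

\subsection{}\emph{Conventions.}
Let $p$ be the characteristic of $k$, let $K=k(C)$, and let $\Fr$ denote the $q$-power Frobenius map of any $k$-scheme. For a closed point $s$ of $C$, let $q_s=q^{\deg s}$, let $\sO_s$ be the local ring, and let $\pi$ be a uniformizer. \emph{Almost all} means all but finitely many.

Throughout, $X$ is a $\Lambda_S$-variety with generic fiber $V$, and $d=\dim V$. Being finite, each $\psi_D$ is surjective. If $d=0$ then $X=S$, as follows from \ref{lift} below. So we assume $d\geq1$.

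Let us check that (ii) is automatic when $X$ is projective over $S$. The map $\psi_s$ is quasi-finite along $X_s$, hence generically finite, hence surjective. So $\psi_s^*$ is injective on the finite-dimensional space $N^1(X/S)$ of numerical divisor classes, and therefore bijective. An ample class is thus a pull-back, and so $\psi_s$ contracts no curve.

\subsection{}\label{twist}\emph{Twists.}
Let $S_1\to S$ and $G$ be as in the introduction. Let $\sigma_s\in G$ be the element that acts as $\Fr^{\deg s}$ on the fiber over $s$. For a quasi-projective $k$-variety $Y$ with an action of $G$, the maps $\sigma_s\times\Fr^{\deg s}$ form a $\Lambda_S$-structure on $S_1\times_kY$. It commutes with the diagonal action of $G$, and so it passes to the quotient.

\begin{lemma}\label{lift}
Let $\sO$ be the local ring at a closed point of a smooth curve over a finite field, with residue field contained in $\bF_Q$. Let $\bar\sO$ be a valuation ring dominating $\sO$ in an algebraic closure of its fraction field. Let $Z$ be a flat separated $\sO$-scheme of finite type, and let $\varphi$ be an $\sO$-endomorphism of $Z$ that reduces to the $Q$-power Frobenius map.

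Then reduction is a bijection from the $\varphi$-periodic points of $Z(\bar\sO)$ to $Z(\bar k)$. These points are unramified, and any automorphism of $\bar\sO$ over $\sO$ inducing the $Q$-th power map on $\bar k$ acts on them as $\varphi$. If $Z$ is irreducible and its special fiber is nonempty, they are Zariski dense.
\end{lemma}

\begin{proof}
Let $x\in Z(\bar k)$. Replacing $\varphi$ by any iterate that fixes $x$, it is enough to show that the fixed scheme of $\varphi$ is \'etale over $\sO$ at $x$. It is unramified at $x$, because Frobenius has zero differential. So we need only find one fixed lift of $x$.

By flatness, $x$ has a lift $y$ with values in the ring of integers of a finite extension of the completed fraction field. Let $\mathfrak m$ be the maximal ideal of that ring. Locally $\varphi^*a=a^Q+\pi a'$ with $a'$ regular. So if two lifts of $x$ agree modulo $\mathfrak m^j$, with $j\geq1$, their images agree modulo $\mathfrak m^{j+1}$. Hence $\varphi^n(y)$ converges to a fixed lift.

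The statement about automorphisms follows from uniqueness of the periodic lift. Finally, the closure of the periodic points is flat and contains the special fiber, and so it has the same dimension as $Z$.
\end{proof}

\subsection{}\emph{Torsion points.}
Let $V_\tors\subseteq V(\bar K)$ be the set of points with finite orbit under the maps $\psi_D$. Fix a place of $\bar K$ over $s\in S$. We call the points supplied by \ref{lift}, for $\varphi=\psi_s$, the \emph{Teichm\"uller points at $s$}. Those of period dividing $n$ form a finite set stable under every $\psi_D$, and so they are torsion.

Since they are separable and dense, $V$ is geometrically integral. Therefore so is $X_s$, for almost all $s$.

\begin{proposition}\label{ab}
Every torsion point is defined over an abelian extension of $K$.
\end{proposition}

\begin{proof}
The point lies in a finite set $Z\subseteq V(\bar K)$ stable under the $\psi_D$ and under $\mathrm{Aut}(\bar K/K)$. For almost all $s$, the points of $Z$ are integral and have distinct reductions at every place over $s$. Then $\psi_s$ is injective on $Z$, and so it permutes $Z$. By \ref{lift}, the points of $Z$ are separable, and every Frobenius element over $s$ acts on $Z$ as $\psi_s$. These maps commute, and we conclude by Chebotarev's theorem.
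\end{proof}

\subsection{}\emph{Compactification.}
Extend $\bE$ to a vector bundle on $C$, of rank $r$ say. Let $\bar X$ be the closure of $X$ in the product of $\bP^N$ with the projective completion of $\bE$. Let $\partial$ be the Cartier divisor cut out by the hyperplane at infinity of $\bE$, so that $\bar X-\partial$ agrees with $X$ over $S$. Let $\bar V$ be the generic fiber of $\bar X$, and fix an ample divisor $H$ on $\bar X$. A superscript $\nu$ denotes normalization.

\section{Purity}\label{s2}

\subsection{}\label{facts}\emph{Dynamical degrees.}
Let $f$ be a dominant rational self-map of a geometrically integral projective variety of dimension $d$ over a field, and let $H$ be ample. Pull-backs of $H$ are always taken on a birational model where the maps in question are defined. The dynamical degrees
$$
\lambda_i(f)=\lim_n\big((f^{n*}H)^i\cdot H^{d-i}\big)^{1/n}
$$
exist and are birational invariants, and the ratios $\mu_i=\lambda_i/\lambda_{i-1}$ are non-increasing (\cite{Da}, \cite{T}). We have $\lambda_d(f)=\deg f$. Put $\mu_{d+1}=0$. We use three further facts.
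\begin{enumerate}
\item[(a)] If $A$ and $B$ are nef and $A^d>d\,A^{d-1}\cdot B$, then $A-B$ is big. (Siu; see \cite{L}, 2.2.15.)
\item[(b)] For $1\leq i\leq d$, for $0<\epsilon<1$, and for all large $m$, the class
$$
f^{2m*}H+(\mu_i\mu_{i+1})^mH-(\epsilon\mu_i)^mf^{m*}H
$$
is big. (Xie \cite{X}, section 3.)
\item[(c)] Consider a flat projective family over an integral noetherian base, with geometrically integral fibers, and a rational self-map that restricts to a dominant rational map on each fiber. Then $\lambda_1$ is lower semicontinuous on the base. (Xie \cite{X}.)
\end{enumerate}

Let us say that $s$ is \emph{pure} if $\lambda_i(\psi_s)=q_s^i$ on $\bar V$, for all $i$.

\begin{theorem}\label{pure}
Almost all $s\in S$ are pure.
\end{theorem}

\begin{proof}
Let us first describe the growth of all the $\psi_D$ at once. Write $L_D=\psi_D^*H$ on $\bar V$. For $\gamma=D-D'\in\Div(S)$, with $D$ and $D'$ effective, put
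$$
I(\gamma)=(L_D\cdot L_{D'}^{d-1})/(L_{D'}^d).
$$
By the projection formula, this depends only on $\gamma$. Let $\mathcal K$ be the set of functions $u\colon\Div(S)\to\bR_{\geq0}$ such that $\sum c_ju(D_j+\gamma)\geq0$ for all $\gamma$, whenever the real combination $\sum c_jL_{D_j}$ is big. This is a closed convex cone stable under translation. It contains $I$, because bigness is preserved by pull-back along any $\psi_D$.

By \ref{facts}(a), the class $(d+1)I(D-D')L_{D'}-L_D$ is big. So every $u\in\mathcal K$ satisfies
\begin{equation}\label{harnack}
u(\gamma+\eta)\leq(d+1)I(\eta)\,u(\gamma).
\end{equation}
Hence nonzero elements of $\mathcal K$ are positive, and the slice $\{u(0)=1\}$ is compact for pointwise convergence. Taking $u=I$, we see that
$$
\rho(\gamma)=\lim_n\tfrac1n\log I(n\gamma)
$$
exists, is subadditive, and is positively homogeneous, and that $I(n\gamma)\geq e^{n\rho(\gamma)}/(d+1)$. For effective $D$ we have $\rho(D)=\log\lambda_1(\psi_D)$.

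Call a homomorphism $a\colon\Div(S)\to\bR$ an \emph{exponent} if $e^a\in\mathcal K$. By (\ref{harnack}), any exponent satisfies $a\leq\rho$. We claim that for each $\eta$, some exponent has $a(\eta)=\rho(\eta)$. For $t>e^{\rho(\eta)}$, put
$$
u_t(\gamma)=\sum_{n\geq0}t^{-n}I(\gamma+n\eta).
$$
Then $u_t\in\mathcal K$ and $u_t(\gamma+\eta)=t\,(u_t(\gamma)-I(\gamma))$. Also $u_t(0)\to\infty$ as $t$ decreases to $e^{\rho(\eta)}$. So a limit point of $u_t/u_t(0)$ is an eigenvector of translation by $\eta$, with eigenvalue $e^{\rho(\eta)}$.

These eigenvectors form a nonzero closed convex cone stable under translation. By the Schauder--Tychonoff theorem, translation by any given divisor has an eigenvector in any such subcone of $\mathcal K$. Treating the points of $S$ one at a time and using compactness, we get a common eigenvector. This proves the claim.

Now let $a$ be an exponent, let $D$ be effective, and put $x=e^{a(D)}$ and $\mu_i=\mu_i(\psi_D)$. Then $0<x\leq\mu_1$. By \ref{facts}(b),
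$$
x^{2m}+(\mu_i\mu_{i+1})^m\geq(\epsilon\mu_ix)^m
$$
for large $m$. If $\mu_{i+1}<x<\mu_i$, this fails for $\epsilon$ near $1$. Therefore
\begin{equation}\label{spec}
a(D)\in\{\log\mu_1(\psi_D),\dots,\log\mu_d(\psi_D)\}.
\end{equation}
Any finite set of distinct homomorphisms takes distinct values on some effective divisor. So there are only finitely many exponents $a_j$, and $\rho=\max_ja_j$.

Let us next compare with the fibers. Consider only those $s$ for which $\bar X_s$ is geometrically integral. The local ring of $X$ at the generic point of $X_s$ is then a discrete valuation ring with uniformizer $\pi$. Since $\psi_D$ is finite, it has the same degree on $X_s$ as on $V$. In particular $\deg\psi_s=q_s^d$.

Define $I_s$ and $\rho_s$ on $\bar X_s$ as we defined $I$ and $\rho$. The denominators of $I_s$ and $I$ agree. The numerator of $I_s$ is at most that of $I$, because the graph of $(\psi_D,\psi_{D'})$ on $X_s$ is a component of the specialization of the graph on $V$, and the classes are nef. So $\rho_s\leq\rho$. Also $\rho_s(\pm s)=\pm\log q_s$, because $\psi_s$ is Frobenius on $X_s$.

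Call $a_i$ \emph{dominant} if there are an effective $D_i$ and a number $g_i>0$ such that $a_i(D_i)\geq a_j(D_i)+g_i$ for all $j\neq i$. For any effective $D$, the maximum $\rho(D)$ is attained by a dominant exponent. Indeed, consider $nD+D'$ for large $n$, where $D'$ is effective and separates the exponents. By \ref{facts}(c), for almost all $s$ we have
$$
\rho_s(D_i)>\rho(D_i)-g_i/d\qquad\text{for every dominant }a_i.
$$

Fix such an $s$, and a dominant $a_i$ with $a_i(s)=\rho(s)$. By the Hahn--Banach theorem, there is a homomorphism $b\leq\rho_s$ with $b(D_i)=\rho_s(D_i)$. Then $b(s)=\log q_s$. Since $b\leq\max_ja_j$, we can write $b$ as a convex combination $\sum t_ja_j$. Evaluating at $D_i$ gives $1-t_i<1/d$.

Put $y=\rho(s)-\log q_s\geq0$. The numbers $\log\mu_l(\psi_s)-\log q_s$ are at most $y$ and have sum zero. So by (\ref{spec}), we have $a_j(s)-\log q_s\geq-(d-1)y$ for all $j$. Therefore
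$$
0=b(s)-\log q_s\geq t_iy-(1-t_i)(d-1)y=\big(1-d(1-t_i)\big)y.
$$
Hence $y=0$, and every $\mu_l(\psi_s)$ equals $q_s$.
\end{proof}

\section{Heights}\label{s3}

\subsection{}\emph{Local and global heights.}
Let $w$ be a place of $\bar K$ over $v\in C$, normalized so that $\log|\pi|_w=-\deg v$. Let $c_1,\dots,c_r$ be the coordinates given by a trivialization of $\bE$ near $v$. For $z\in V(\bar K)$, put
$$
\ell_w(z)=\log\max(1,|c_1(z)|_w,\dots,|c_r(z)|_w).
$$
When $v\in S$, this is zero if and only if $z$ is a $w$-integral point of $X$.

The point $z$ extends to a map $\bar z\colon C'\to\bar X$ from a finite cover $C'$ of $C$. Let $h(z)$ and $h_\partial(z)$ be the degrees of $\bar z^*H$ and $\bar z^*\partial$, divided by the degree of the cover. Then $h_\partial(z)$ is the sum over $v$ of the Galois average of the $\ell_w(z)$, and $h_\partial=O(h)$.

Say that a regular function $c$ on $V^\nu$ has \emph{degree at most $n$} if it is a section of $\sO(n\partial)$ on $\bar V^\nu$.

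\begin{lemma}\label{BW}
There are constants $b_v\geq0$ for $v\in S$, almost all zero, with the following property. If $c$ is regular on $X^\nu\times_S\Spec\sO_v$ and has degree at most $n$, then
$$
\log|c(z)|_w\leq n(\ell_w(z)+b_v)
$$
for all $z\in V^\nu(\bar K)$ and all $w$ over $v$.
\end{lemma}

\begin{proof}
Sections of $\sO(n\partial)$ on $\bar X^\nu$ over $\sO_v$ satisfy the inequality with $b_v=0$. For almost all $v$, the divisor $\partial$ contains no component of the fiber over $v$, and then $c$ is such a section.

In general it suffices to show that $\pi^{bn}c$ is such a section, for an integer $b$ independent of $c$ and $n$. Since $X_v$ is nonempty, $c$ is regular along some component of the fiber. So it is enough to show that the orders of $c$ along any two components, normalized so that $\pi$ has order $1$, differ by $O(n)$.

Choose an alteration $X'\to\bar X^\nu$ with $X'$ smooth and projective \cite{dJ}. Let $H'$ be ample on $X'$, and let $X'\to C'\to C$ be the Stein factorization. Because $V$ is geometrically irreducible, the fiber $\sum m_iF_i$ of $X'$ over a point above $v$ maps onto the fiber of $\bar X^\nu$ over $v$. Near this fiber, write
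$$
\mathrm{div}(c)=\sum n_iF_i+Z_0-Z_\infty,
$$
with $Z_0$ and $Z_\infty$ effective and horizontal. They have degree $O(n)$ on the generic fiber, and hence on each $F_j$. So $\sum_in_i(F_i\cdot F_j\cdot H'^{d-1})=O(n)$ for all $j$.

The matrix $(F_i\cdot F_j\cdot H'^{d-1})$ has non-negative entries off the diagonal, has a connected graph, and kills $(m_i)$. So its kernel is spanned by $(m_i)$. Therefore $n_i/m_i-n_j/m_j=O(n)$.
\end{proof}

\begin{proposition}\label{avg}
Let $s$ be pure, and let $f=\psi_s$. There are numbers $\epsilon_m=O(q_s^{-m/2})$ with the following properties.
\begin{enumerate}
\item[(a)] For $z$ outside a proper closed subset of $V$ depending on $m$, and for any $w$ over any $v\in S$, the average of $\ell_w$ over $f^{-m}(z)$ is at most $\epsilon_m(\ell_w(z)+b_v)$.
\item[(b)] Suppose $f$ is purely inseparable. Then $\ell_w$ vanishes on the $f$-periodic points when $v\in S$. When $v\notin S$, it is bounded on them by a constant depending only on $v$.
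\end{enumerate}
\end{proposition}

\begin{proof}
Let $c$ be one of the coordinates $c_i$ at $v$. Let $P$ be its characteristic polynomial for the finite map $f^m\colon V^\nu\to V^\nu$, which has degree $q_s^{dm}$. The coefficients of $P$ are regular on $V^\nu$. If $v\in S$, they are regular on $X^\nu\times_S\Spec\sO_v$, by (ii).

Let us bound their degrees. For $t\in K$, the function $P(t)$ is the norm of $t-c$. So its polar divisor on $\bar V^\nu$ is bounded by the push-forward of $\partial$ along $f^m$. The degree of this push-forward is $O(H\cdot(f^{m*}H)^{d-1})$. Therefore $P(t)$ has degree at most $n_m$, for an integer $n_m=q_s^{(d-1)m+o(m)}$. By interpolation in $t$, so does every coefficient of $P$. Put $\epsilon_m=rn_m/q_s^{dm}$.

(a): For general $z$, the roots of the specialization of $P$ at $z$ are the values of $c$ on $f^{-m}(z)$, with each point counted the same number of times. By Gauss's lemma and \ref{BW}, the sum of $\log^+|\cdot|_w$ over these roots is at most $n_m(\ell_w(z)+b_v)$. Now sum over the $r$ coordinates.

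(b): Here $c^{q_s^{dm}}=\pm f^{m*}P(0)$. So for all $z$ we have
$$
\ell_w(z)\leq\epsilon_m(\ell_w(f^mz)+b_v)
$$
when $v\in S$. When $v\notin S$, the same holds with $b_v$ replaced by a constant depending on $v$ and $m$. Take the maximum over a periodic orbit. In the first case let $m\to\infty$, and in the second fix $m$ with $\epsilon_m\leq1/2$.
\end{proof}

\begin{lemma}\label{height}
Let $s$ be pure. There are an integer $n\geq1$, a constant $b$, and a dense open $U\subseteq V$ such that $h(\psi_s^nz)\geq2h(z)-b$ for all $z\in U(\bar K)$.
\end{lemma}

\begin{proof}
By purity and \ref{facts}(a), the class $\psi_s^{n*}H-2H$ is big for large $n$. So a multiple of it is effective, and its height is bounded below on a dense open set.
\end{proof}

\section{Complete curves}\label{s4}

This is the only place in the proof where completeness creates a constraint.

\begin{theorem}\label{diff}
Suppose $S=C$, and let $s$ be pure. Then some iterate of $f=\psi_s$ has zero differential at the generic point of $V$.
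\end{theorem}

\begin{proof}
Let $\mathcal E$ be $\Omega_{\bar X/C}$ modulo torsion. For some $a>0$, there are a surjection $\sO(-aH)^{\oplus e}\to\mathcal E$ and a generically bijective map $\mathcal E\to\sO(aH)^{\oplus d}$. For $z\in V(\bar K)$, let $\mathcal E_z$ be $\bar z^*\mathcal E$ modulo torsion.

Because $f$ is Frobenius on $X_s$, its differential factors through a map $f^*\mathcal E\to\mathcal E(-s)$ on $X$. Let $W\subseteq\bar X\times_C\bar X$ be the closure of the graph of $f$, with projections $p_1$ and $p_2$. The graph is the complement of $p_1^*\partial$ in $W$. So for some integer $c\geq0$, the differential extends to a map $p_2^*\mathcal E\to p_1^*(\mathcal E(c\partial-s))$ on $W$. Pulling back to curves gives maps
$$
\mathcal E_{f(z)}\longrightarrow\mathcal E_z\otimes\bar z^*\sO(c\partial-s).
$$

Suppose that no iterate of $f$ has zero differential. Let $m$ be a multiple of the integer $n$ in \ref{height}. Let $z_0,\dots,z_m$ be points with $f(z_j)=z_{j-1}$, where $z_0$ lies outside a suitable proper closed subset depending on $m$. Then the composite of the $m$ maps above is nonzero. Combining it with the two maps involving $H$ gives a nonzero map of line bundles on a cover of $C$. Comparing degrees, we get
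\begin{equation}\label{prod}
m\deg s\leq a\big(h(z_0)+h(z_m)\big)+c\sum_{j=1}^mh_\partial(z_j).
\end{equation}

For some $h_0$, the points of height at most $h_0$ are dense in $V$. (Take the preimages of the $\bar k$-points under a finite map $\bar V\to\bP^d_K$.) So we can choose $z_0$ with $h(z_0)\leq h_0$, whatever $m$ is. By \ref{height}, we then have $h(z_m)\leq\max(h_0,b)$.

Since $S=C$, we can sum \ref{avg}(a) over all places. This shows that the average of $\sum_jh_\partial(z_j)$, over all choices of $z_m\in f^{-m}(z_0)$, is at most
$$
\Big(\sum_{j\geq1}\epsilon_j\Big)\Big(h_\partial(z_0)+\sum_vb_v\Big).
$$
So for some choice of $z_m$, the right side of (\ref{prod}) is bounded independently of $m$. This is absurd.
\end{proof}

\section{Reciprocity}\label{s5}

In this section and the next, $S$ is arbitrary, and we assume that some $f=\psi_{D_0}$ has zero differential. Since $V$ is geometrically reduced, this means that $f^*K(V)\subseteq K\cdot K(V)^p$.

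\begin{lemma}\label{insep}
For almost all $s$, the map $\psi_s$ is purely inseparable and is injective on $V(\bar K)$.
\end{lemma}

\begin{proof}
Fix a nonempty affine open subset of $X$, with coordinates $y_i$. For almost all $s$, the fiber $X_s$ is integral and its generic point $\xi$ has the following properties:
\begin{enumerate}
\item[(1)] $\xi$ lies in this open set, and each $f^*y_i$ is an $\sO_s$-linear combination of $p$-th powers in $\sO_{X,\xi}$;
\item[(2)] the point $(\xi,\xi)$ of the diagonal lies on no other irreducible component of $X\times_{f,X,f}X$.
\end{enumerate}
For (2), note that the diagonal is itself a component, and so it meets the others in a proper closed subset.

Suppose that $\psi_s$ is not purely inseparable. Then $X\times_{\psi_s,X,\psi_s}X$ has a component $Z$ of dimension $d+1$ other than the diagonal. Any such $Z$ is finite and surjective over $X$. Its fiber over $s$ lies in the diagonal, because Frobenius is radicial. So $Z$ contains $(\xi,\xi)$. By (2), the image of $Z$ under $f\times f$ is not the diagonal, and so it is again such a component. We may therefore assume that some iterate $g$ of $f\times f$ maps $Z$ onto itself.

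The local ring $R$ of the reduced scheme $Z$ at $(\xi,\xi)$ is a one-dimensional domain. The ideal $J\subseteq R$ of the diagonal is nonzero and proper, and $g^*J\subseteq J^p$ by (1). Now $g$ acts on the finite set of valuations dominating $R$ that take the value $1$ at $\pi$. After iterating $g$, we may assume it fixes one of them, say $o$. Then $o(J)=o(g^*J)\geq p\cdot o(J)$, which is impossible.

So $\psi_s$ is purely inseparable, and hence it is bijective on $V^\nu(\bar K)$. It maps the closed equivalence relation $V^\nu\times_VV^\nu$ injectively into itself, and therefore onto itself, by the Ax--Grothendieck theorem. It follows that $\psi_s$ is injective on $V(\bar K)$.
\end{proof}

\begin{corollary}\label{int}
All torsion points are integral over $S$, and $\ell_w$ is bounded on $V_\tors$ uniformly in the places $w$ over each $v\notin S$.
\end{corollary}

\begin{proof}
Choose a pure $s$ as in \ref{insep}. Every torsion point is $\psi_s$-periodic, because $\psi_s$ is injective. Now apply \ref{avg}(b).
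\end{proof}

\begin{proposition}\label{ram}
The $f$-periodic torsion points are all defined over one finite extension of $K\bar k$.
\end{proposition}

\begin{proof}
Choose a finite extension $K'$ of $K$ such that the normalization $V'$ of $V_{K'}$ is geometrically normal. Then $f$ lifts to $V'$. Because the Frobenius twist $V'^{(p)}$ is normal, the lift factors as the relative Frobenius map followed by a morphism $\varphi\colon V'^{(p)}\to V'$.

Each $f$-periodic torsion point $x$ lifts to a periodic point $x'$ of $V'$. The extension $K'(x)/K'$ is abelian, by \ref{ab}. We will bound its conductor at each place $v$ of $K'$, independently of $x$, with bound zero for almost all $v$. By class field theory, this proves the proposition.

Embed $V'$ as a closed subscheme of $\bP^{N'}\times\bA^{r'}$, and fix a place of $\bar K$ over $v$. For each $n$, let $z_n$ be the vector of affine coordinates of $f^n(x')$, in a standard chart given by a homogeneous coordinate of largest absolute value. By \ref{int}, the $z_n$ are bounded independently of $x$, and for almost all $v$ they are integral.

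Cover each standard chart of $V'^{(p)}$ by finitely many principal open sets $\{B_\alpha\neq0\}$, on each of which $\varphi$ lands in one chart and has coordinates of the form $A/B_\alpha$. The $B_\alpha$ generate the unit ideal. So at each $z_n^p$, one of them is bounded below in absolute value. Passing to the best chart on the target only makes the denominators larger. We conclude that
\begin{equation}\label{rec}
z_{n+1}=R_n(z_n^p),
\end{equation}
where $R_n$ belongs to a fixed finite list of tuples of quotients of polynomials over $K'$, and its denominators at $z_n^p$ are bounded below independently of $x$ and $n$. For almost all $v$, the polynomials are integral and these denominators are units. By (\ref{rec}) and periodicity, the $z_n$ are separable over $K'$.

Write $K'_v=k_v((\pi))$, and let $L$ be the Galois closure of the extension of $K'_v$ generated by the $z_n$. The substitution $\pi\mapsto\pi+t$ extends uniquely to a ring map $\tau\colon L\to L[[t]]$ that is the identity modulo $t$. It commutes with $\Gal(L/K'_v)$.

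Fix $0<\varrho<1$, and give $L[t]/(t^j)$ the norm $\|\sum a_it^i\|=\max|a_i|\varrho^i$. Let $\delta_j$ be the maximum over $n$ of $\|\tau z_n-z_n\|$, taken modulo $t^j$. Then $\tau(z_n^p)-z_n^p$ has norm at most $\delta_j^p$ modulo $t^{pj}$. For a coefficient $a\in K'$ of one of our polynomials, $\|\tau a-a\|$ is $O(\varrho)$ when $\varrho<|\pi|$. If $a$ is integral, it is at most $\varrho$ for every $\varrho<1$. So by (\ref{rec}), there is a constant $B\geq1$, independent of $x$ and equal to $1$ for almost all $v$, such that
$$
\delta_{pj}\leq B\max(\varrho,\delta_j^p)\qquad\text{whenever}\qquad\max(\varrho,\delta_j^p)<1/B.
$$
Suppose $\varrho<B^{-2}$. Then $(B\varrho)^p\leq\varrho$. Since $\delta_1=0$, induction gives $\delta_j\leq B\varrho$ whenever $j$ is a power of $p$. So each $\tau z_n$ converges for $|t|<B^{-2}$.

Now let $u\in k_v[[\pi]]$ be a unit such that $t=(u-1)\pi$ satisfies $|t|<B^{-2}$. We can evaluate $\tau$ at $t$ on the $k_v[[\pi]]$-algebra generated by the conjugates of the $z_n$. The resulting homomorphism extends to an automorphism $\alpha$ of $L$. It preserves $K'_v$, sends $\pi$ to $u\pi$, and commutes with $\Gal(L/K'_v)$. By transport of structure, $\pi$ and $\alpha(\pi)$ have the same norm residue symbol in $\Gal(L/K'_v)^{\mathrm{ab}}$. So $u$ has trivial symbol. This bounds the conductor in terms of $B$. When $B=1$, it applies to all units, and the conductor is trivial.
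\end{proof}

\begin{theorem}\label{recip}
Let $\tilde K$ be the abelian extension of $K$ generated by $\bar k$ and the torsion points. Then $\tilde K$ is finite over $K\bar k$ and unramified over $S$. For every $s\in S$, the map $\psi_s$ acts on $V_\tors$ as the Frobenius element of $s$.
\end{theorem}

\begin{proof}
Let $S^\circ$ be the cofinite set of $s$ at which \ref{insep} holds. For $s\in S^\circ$, every torsion point is $\psi_s$-periodic, and it is integral by \ref{int}. So by \ref{lift}, the field $\tilde K$ is unramified over $S^\circ$, and for $D$ supported on $S^\circ$, the map $\psi_D$ acts on $V_\tors$ as the Artin symbol of $D$.

The $f$-periodic torsion points are Zariski dense. Indeed, a dominant endomorphism of a scheme of finite type over $\bar k$ has a dense set of periodic points, by a theorem of Hrushovski (see \cite{F}, 5.5, or \cite{V}, 0.4). Apply this to $f$ on a fiber $X_s$, and take the corresponding Teichm\"uller points.

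Let $K_0\subseteq\tilde K$ be the field generated by $\bar k$ and the $f$-periodic torsion points. It is finite over $K\bar k$, by \ref{ram}. Suppose that effective divisors $D$ and $D'$ on $S^\circ$ have the same symbol in $\Gal(K_0/K)$. Then $\psi_D=\psi_{D'}$ by density, and so they have the same symbol in $\Gal(\tilde K/K)$. Therefore the divisors of degree zero on $S^\circ$ have finite image in $\Gal(\tilde K/K)$. The image of all divisors on $S^\circ$ is dense. It follows that $\Gal(\tilde K/K\bar k)$ is finite, and that every element of $\Gal(\tilde K/K)$ inducing an integral power of Frobenius on $\bar k$ is an Artin symbol.

Finally, let $s\in S$ be arbitrary, and let $g\in\Gal(\tilde K/K)$ be any Frobenius element at $s$. Write $g$ as the symbol of $D-D'$, with $D$ and $D'$ effective on $S^\circ$. On the Teichm\"uller points at $s$, the map $\psi_s$ acts as $g$, and so $\psi_s\psi_{D'}=\psi_D$ there. By density, this holds on all of $X$. Hence $\psi_s$ acts as $g$ on all of $V_\tors$. In particular $g$ is unique, and so $s$ is unramified.
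\end{proof}

\section{Descent}\label{s6}

\subsection{}\label{leaves}\emph{Leaves.}
We keep the assumption of section~\ref{s5}. We are free to enlarge $\tilde K$, as long as it stays abelian over $K$, unramified over $S$, and finite over $K\bar k$. Choose an element of $\Gal(\tilde K/K)$ inducing the $q$-th power map on $\bar k$. Its fixed field defines a geometrically connected cover $C_1\to C$, with finite abelian group $G$, whose restriction $S_1\to S$ is \'etale. The field $\tilde K$ is the function field of $\tilde S=S_1\otimes_k\bar k$. Put
$$
X_1=X\times_SS_1,\qquad\tilde X=X\times_S\tilde S,\qquad\tilde C=C_1\otimes_k\bar k.
$$

By \ref{int} and \ref{recip}, each torsion point extends to an $S$-morphism $x\colon\tilde S\to X$ that satisfies
\begin{equation}\label{leaf}
\psi_s\circ x=x\circ(\sigma_s\times\Fr^{\deg s})\qquad\text{for all }s\in S.
\end{equation}
We call these maps, and also their graphs in $\tilde X$, \emph{leaves}. They are permuted by $G\times\Gal(\bar k/k)$.

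By (\ref{leaf}), each leaf is periodic under each $\psi_s$. So by \ref{lift}, exactly one leaf passes through each closed point of $\tilde X$. Also, the $\psi_s$ preserve the heights of torsion points. So by \ref{height}, the torsion points in a dense open subset of $V$ have bounded height.

\begin{lemma}\label{family}
There are an integral $\bar k$-variety $Y'$ and a proper surjective $\tilde S$-morphism $e\colon Y'\times\tilde S\to\tilde X$ that maps each curve $\{y\}\times\tilde S$ to a leaf.
\end{lemma}

\begin{proof}
The closures of the leaves of bounded height are curves of bounded degree in $(\bar X\times_CC_1)_{\bar k}$, each isomorphic to $\tilde C$. So their closure in the Hilbert scheme is projective. It has an irreducible component whose leaves are dense in $V$. Let $T$ be the normalization of this component, and let $\bar\Gamma\to T$ be the pull-back of the universal curve.

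The scheme $\bar\Gamma$ is flat over $T$ and its general fiber is smooth and connected, so it is integral. The map $\bar\Gamma\to T\times\tilde C$ is proper and birational, and so it has connected fibers. Each curve $\bar\Gamma_y$ has degree one over $\tilde C$, and so exactly one of its components dominates $\tilde C$. Let $\Gamma=\bar\Gamma\cap(T\times\tilde X)$. The projection $\Gamma\to\tilde X$ is proper and dominant, hence surjective.

Let $s\in S$. All these schemes are defined over a finite extension of $k$. For $n$ sufficiently divisible, (\ref{leaf}) says that $\psi_s^n$ acts on the leaves as $\Fr^{n\deg s}$ acts on their Hilbert points. So by density, the map
$$
\Fr_T^{n\deg s}\times\psi_s^n
$$
preserves $\Gamma$. On each fiber of $\Gamma$ over $s$ it is the $q_s^n$-power Frobenius map. By \ref{lift}, every closed point $(y,z)$ of $\Gamma$ over $s$ lifts to a periodic point. The $T$-coordinate of the lift is periodic under Frobenius, and so it is the constant $y$. The $X$-coordinate is the leaf through $z$.

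Therefore each $\Gamma_y$ is a union of leaves. So it is either empty or a single leaf. Let $Y'\subseteq T$ be the set where it is nonempty, which is open by flatness. For $y\in Y'$ and $\theta\in\tilde S$, the fiber of $\bar\Gamma$ over $(y,\theta)$ is connected, and its intersection with the open set $\Gamma$ is one point. So it consists of that point. Hence $\Gamma\to Y'\times\tilde S$ is proper, bijective, and birational. Since the target is normal, it is an isomorphism. Let $e$ be its inverse, followed by the projection to $\tilde X$.
\end{proof}

\subsection{}\emph{Proof of theorem \ref{Bthm}.}
Assume (a). Fix $s_0\in S$. Let $P$ be the $k$-scheme of $S$-morphisms from the fiber of $S_1$ over $s_0$ to $X$. It is a Weil restriction along a finite \'etale $k$-scheme, and $G$ acts on it by $g\cdot x=x\circ g^{-1}$. Over $\bar k$, it is the product of the fibers $\tilde X_\theta$ for $\theta\in\tilde S$ over $s_0$.

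Restriction embeds the set of leaves in $P(\bar k)$. The image is the image of the proper map $Y'\to P_{\bar k}$ given by $e$. So it is closed and irreducible, and it is stable under $G\times\Gal(\bar k/k)$. It is therefore the set of $\bar k$-points of a geometrically integral closed subvariety $Y\subseteq P$, stable under $G$. Write $x_y$ for the leaf given by $y\in Y(\bar k)$.

The union of the curves $\{y\}\times x_y(\tilde S)$ is the image of $Y'\times\tilde S$ under a proper map. Being stable under Galois, it defines an integral closed subscheme $\Gamma'\subseteq Y\times_kX_1$. Consider the projections
$$
S_1\times_kY\longleftarrow\Gamma'\longrightarrow X_1.
$$
Both are proper, because $Y'\times\tilde S$ maps onto $\Gamma'_{\bar k}$ and is proper over both targets. Both are bijective on $\bar k$-points, because the leaves partition the closed points of $\tilde X$. So both are finite universal homeomorphisms.

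For large $m$, the endomorphism $\Fr^m$ of $S_1\times_kY$ factors through $\Gamma'$. This gives a finite universal homeomorphism
$$
j_0\colon S_1\times_kY\longrightarrow X_1,\qquad(\theta,y)\mapsto x_{\Fr^my}(\Fr^m\theta).
$$
We claim that $j_0$ factors through $\Fr^m\times\id$. The latter is a finite flat homeomorphism, and the cokernel of $\sO\to(\Fr^m\times\id)_*\sO$ is locally free. A function pulled back by $j_0$ gives a section of this cokernel that vanishes on every curve $\{y\}\times\tilde S$, and so is zero. This proves the claim.

We obtain a finite universal homeomorphism $j\colon S_1\times_kY\to X_1$ over $S_1$, given by $(\theta,y)\mapsto x_{\Fr^my}(\theta)$. The composite $S_1\times_kY\to X$ is invariant under the diagonal action of $G$. By (\ref{leaf}), it is a $\Lambda_S$-morphism. So it induces a $\Lambda_S$-morphism $(S_1\times_kY)/G\to X$. The base change of this to $S_1$ is $j$, and so (b) holds.

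Conversely, assume (b). Let $F'$ be the function field of the twist, and choose $n$ with $F'^{p^n}\subseteq K(V)\subseteq F'$. Then $\psi_D^*F'\subseteq K\cdot F'^{q^{\deg D}}$, as one can check after base change to $S_1$. When $\deg D>n$, this is contained in $K\cdot K(V)^p$. So (a) holds.\qed

\subsection{}\emph{Proof of theorem \ref{A}.}
Condition (a) holds, by \ref{pure} and \ref{diff}. By \ref{recip}, the map $\psi_D$ acts on the dense set $V_\tors$ as the Artin symbol of $D$ in an everywhere unramified abelian extension. So it depends only on the class of $D$.

In \ref{leaves}, we may take $\tilde K$ to be the maximal unramified abelian extension of $K$. Then $C_1$ is the Hilbert class cover and $G=\Pic^0(C)(k)$, and the argument above gives $Y$.\qed

\section{Consequences and examples}\label{s7}

The variety $Y$ constructed above is geometrically integral and is a closed subscheme of some $\bP^N\times\bA^r$. Let us call any such $k$-variety with an action of $G=\Pic^0(C)(k)$ a \emph{$G$-variety}. Its twist is a $\Lambda_C$-variety.

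\begin{corollary}\label{equiv}
Twisting is an equivalence from the category of perfections of $G$-varieties to the category of perfections of $\Lambda_C$-varieties.
\end{corollary}

\begin{proof}
It is essentially surjective, by \ref{A}. A $\Lambda$-morphism between the perfected twists of $Y$ and $Z$ is the same as a $G$-equivariant map $\alpha\colon(C_1\times_kY)^\perf\to Z^\perf$ satisfying
$$
\alpha(\sigma_s\theta,\Fr^{\deg s}y)=\Fr^{\deg s}\alpha(\theta,y)\qquad\text{for all }s.
$$
Fix $y\in Y(\bar k)$. Iterating this relation shows that $\alpha(-,y)$ takes values in the fixed points of a power of $\Fr$. These are finite in number, and so $\alpha(-,y)$ is constant. Therefore $\alpha$ comes from a unique $G$-equivariant map $Y^\perf\to Z^\perf$.
\end{proof}

\subsection{}\emph{Proof of corollary \ref{Weil}.}
By \ref{A}, we may assume $X=(C_1\times_kY)/G$. The sections of $X^\perf$ are then the $G$-equivariant maps $C_1^\perf\to Y^\perf$. By \ref{equiv}, so are the $\Lambda$-morphisms $\Sigma^\perf\to X^\perf$, and the two identifications correspond under composition with $\delta$. The remaining statements follow from $C\times_kC=(C_1\times_kC_1)/(G\times G)$ and the formula for $\psi_s$ in \ref{twist}.\qed

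\subsection{}\label{MB}\emph{The homeomorphism is necessary.}
Let $k=\bF_p$ with $p$ odd, and let $E$ be a supersingular elliptic curve over $k$. The kernel of Frobenius on $E^2$ is $\alpha_p^2$. Let $N\subseteq\alpha_p^2\times\bP^1$ be the tautological family of subgroups of order $p$, and let $X=(E^2\times\bP^1)/N$. This is Moret-Bailly's abelian scheme \cite{MB}.

The maps $\Fr^{\deg s}\times\id$ on $E^2\times\bP^1$ kill $N$, and so they induce commuting endomorphisms of $X$. These are Frobenius lifts, because $E^2\otimes_kk(s)\to X_s$ is an isogeny defined over the residue field $k(s)$. So $X$ is a smooth projective $\Lambda_{\bP^1}$-variety. It is not a product, because its Lie algebra is $\sO(1)\oplus\sO(-p)$.

\subsection{}\emph{Drinfeld modules.}
Let $S=\Spec k[t]$, and give $\bA^1_S$ the $\Lambda_S$-structure coming from the Carlitz module (\cite{B}, 7.8). It is a $\Lambda_S$-variety. The differential of $\psi_D$ is multiplication by the monic polynomial with divisor $D$, and so condition (a) of \ref{Bthm} fails. By \ref{diff}, this structure does not extend to any $\Lambda_{\bP^1}$-variety.

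The multiplicative group over $\bZ$ behaves in the same way: the differential of $\psi_n$ is multiplication by $n$, which is large at the archimedean place. The analogy suggests that the positive-dimensional $\Lambda$-varieties over $\bZ$ correspond to Drinfeld modules rather than to constant varieties. Of course, this is only an interpretation.

\subsection{}\emph{What is not proved.}
We do not know whether conditions (i) and (ii) can be dropped. They are no restriction on projective $X$, and (i) is no restriction on affine $X$. Condition (ii) enters essentially in \ref{pure}, where it keeps degrees from dropping on the fibers, and in \ref{avg}, where it makes norms regular. We also do not classify the $\Lambda_S$-varieties over affine curves that fail condition (a) of \ref{Bthm}.

\end{document}
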